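\documentclass[letterpaper,12pt]{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Point Location in Planar Triangulations\\ without an Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bose, Chen, He, Maheshwari and Morin showed that a permutation of the $n$ vertices of a planar triangulation, together with an index of $o(n)$ bits, supports point location in $O(\lg n)$ time.\footnote{Throughout, $\lg n=\lceil\log_2 n\rceil$.} Without the index their query time is $O(\lg^2 n)$. We prove that, in the same word RAM model, the permutation alone supports queries in $O(\lg n)$ worst-case time. More generally, every linear-space point location structure with query time $t(n)$ can be replaced by a permutation with query time $O(t(n)+(\lg\lg n)^2)$. One variant takes $O(\sqrt{\lg n/\lg\lg n})$ time on integer coordinates. Another makes $H+O(\sqrt H+1)$ expected point-line comparisons, where $H$ is the entropy of the query distribution.

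We then consider real coordinates that can be examined only by comparisons and orientation tests. Here we obtain $O(\lg n\lg\lg n)$ time with no index, and $O(\lg n)$ time with an index of $n^{1-\Omega(1/\lg\lg n)}$ bits.
\end{abstract}

\section{Introduction}

Planar point location asks for the face of a subdivision that contains a query point. Classical structures answer a query in $O(\lg n)$ time and occupy $O(n)$ words~\cite{ki,st}. Within the same space, Chan and P\u{a}tra\c{s}cu~\cite{cp} obtained sublogarithmic time for integer coordinates, and Arya et al.~\cite{ammw} obtained an expected number of comparisons close to the entropy.

These structures are larger than the coordinates by a constant factor. An \emph{implicit} structure~\cite{mu} avoids all overhead: it consists of the input elements in a well-chosen order. Denny and Sohler~\cite{ds} showed that the order of the vertices can determine a triangulation, with linear decoding time. Implicit structures for geometric queries were studied by Br\"onnimann, Chan and Chen~\cite{bcc}, and Chan and Chen~\cite{cc} gave one that finds planar nearest neighbours in $O(\lg^{1.71}n)$ time.

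The closest work to ours is that of Bose et al.~\cite{bchmm}. Their main theorem adds an index of $o(n)$ bits to the permuted vertices and locates a point in $O(\lg n)$ time. The construction given there uses $O(n\lg\lg n/\sqrt{\lg n})$ bits. They also hide the index in the permutation, one bit per pair of vertices. Reading a pointer then takes $\Theta(\lg n)$ time, and a query takes $O(\lg^2 n)$ time. He, Nicholson and Zeh~\cite{hnz} later designed dynamic indexes. We know of no faster implicit structure for triangulations, and of no structure with logarithmic query time that dispenses with the index.

\subsection{Our Results}

Our main result, Theorem~\ref{thm:main}, removes the index from the theorem of Bose et al.\ and keeps the $O(\lg n)$ query time. Like theirs, it is stated for the word RAM with $\Theta(\lg n)$-bit words. It applies to any linear-space structure, and the only cost beyond a constant factor is an additive $O((\lg\lg n)^2)$. We derive a sublogarithmic variant and an entropy variant. The latter gives the $H+o(H)$ comparisons asked for in the conclusion of~\cite{bchmm}.

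Theorem~\ref{thm:main} hashes coordinates, whereas the index of~\cite{bchmm} uses only geometric tests. We therefore also treat arbitrary real coordinates without hashing. Theorem~\ref{thm:comp} gives an implicit structure with query time $O(\lg n\lg\lg n)$. Theorem~\ref{thm:index} gives $O(\lg n)$ time with an index of $n^{1-\Omega(1/\lg\lg n)}$ bits. In this restricted model we do not achieve zero extra bits and $O(\lg n)$ time simultaneously.

All three structures are built in $O(n)$ expected time, while the construction in~\cite{bchmm} is deterministic. Our queries are deterministic. The constants are large, and we make no claim of practicality.

Several ingredients are borrowed. The use of separators follows~\cite{bchmm,cc}, and storing connectivity in the order of the vertices goes back to~\cite{ds}. Fiat and Naor~\cite{fn} showed, through their \emph{rainbows}, that a few keys can represent a whole word of memory. Our Lemma~\ref{lem:block} is a seeded version of that idea. Reserving a sparse set of elements to guide each kind of search comes from implicit multikey tables~\cite{multi}, and the tree of Section~\ref{sec:tree} adapts Preparata's trapezoid method~\cite{pr}.

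\section{Preliminaries}

\subsection{The Two Models}

Let $G$ be a straight-line planar triangulation with $n$ vertices and a triangular outer face. We assume that $n$ exceeds a suitable constant $n_0$. A query returns the three vertices of the face containing a point $q$.

An implicit structure is a read-only array of the $n$ vertices. The query algorithm knows $n$ and $q$. It can hold $O(1)$ points and $O(1)$ words of $\Theta(\lg n)$ bits, and has the usual word operations, including multiplication and division. We distinguish two models.
\begin{itemize}
\item In the \emph{word RAM}, a vertex occupies $O(1)$ words. It can thus be read as an integer \emph{key} smaller than $n^{O(1)}$.
\item In the \emph{comparison model}, coordinates are real numbers. Points can be used only in coordinate comparisons and orientation tests.
\end{itemize}
We break ties between $x$-coordinates lexicographically and perturb $q$ symbolically, so no edge is vertical and no test involving $q$ is degenerate. We assume that $q$ is inside the outer triangle, which takes three tests to check.

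\subsection{Graph Separators}

A \emph{piece} is a set of internal faces. An edge is a \emph{boundary edge} of a piece if exactly one of its two faces is in the piece. The endpoints of these edges are the \emph{boundary vertices}. Every other vertex of the piece has all its faces in the piece.

\begin{lemma}\label{lem:sep}
For every $r$ larger than a constant there is a partition of the internal faces, called the $r$-partition, into pieces of at most $r$ faces. The number of pieces and the total number of their boundary edges are $O(n/\sqrt r)$. The partition for a smaller $r$ refines that for a larger $r$.
\end{lemma}
\begin{proof}
Goodrich~\cite{go} computes in linear time a binary separator tree of any planar graph. At a node with vertex set $X$, a separator of $O(\sqrt{|X|})$ vertices is removed. The rest is split between the two children, each receiving at most $2|X|/3$ vertices, with no edge between them.

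Apply this to the dual graph of the internal faces. The pieces are the maximal sets $X$ with $|X|\le r$, and a singleton for each face in the separator of a larger set. The sets with size in $(r(3/2)^i,r(3/2)^{i+1}]$ are disjoint. Summing over $i\ge0$ gives $O(n/r)$ larger sets and $O(n/\sqrt r)$ singletons. Every boundary edge is an edge of a singleton or of the outer face.\qed
\end{proof}

If the faces are numbered in preorder of this tree, every piece is an interval.

\subsection{Ray Shooting and Counting Plane Graphs}

\begin{lemma}[\cite{st}]\label{lem:ray}
For $m$ non-crossing segments there is a structure of $O(m)$ words, built in $O(m\lg m)$ time, that finds the first segment above a query point in $O(\lg m)$ steps. A word holds an $O(\lg m)$-bit integer or the name of an endpoint. A step reads $O(1)$ words and performs $O(1)$ geometric tests, using $O(1)$ working space.
\end{lemma}

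\begin{lemma}[\cite{acns}]\label{lem:count}
There are $2^{O(s)}$ crossing-free straight-line graphs on any given set of $s$ points.
\end{lemma}

\section{Point Location in Planar Triangulations}

We first reduce the problem, in both models, to a triangulation that is smaller by a polylogarithmic factor. The reduction provides a memory that is read one bit at a time. In the word RAM we then convert this into a memory that is read one word at a time.

\subsection{The Multi-Level Partitioning Scheme}

Let $g$ and $\rho$ be large constants, fixed below. Put $r_1=\lg^{28}n$ and $r_{j+1}=\max\{\rho,\lg^4 r_j\}$, stopping when $r_k=\rho$. The pieces of the $r_j$-partition form \emph{level $j$}. The \emph{children} of a piece are the pieces of the next level contained in it. For $j<k-1$ we have $\lg r_j\ge 2\lg r_{j+1}$, and hence
\begin{equation}\label{eq:sums}
\sum_{j\le k}\lg r_j=O(\lg\lg n),\qquad
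\sum_{j<k}\frac{\lg r_j}{\sqrt{r_{j+1}}}\le\sum_{j<k}\frac1{\lg r_j}\le 1 .
\end{equation}

Let $\nu=n/\lg^{14}n$. The boundary vertices of level 1 are the \emph{top vertices}, and there are $O(\nu)$ of them. Complete the boundary edges of level 1 to a triangulation $G^*$ of the top vertices. Every internal face of $G^*$ lies in one piece of level 1.

In each piece of level $k$, divide the non-boundary vertices into \emph{groups} of $g$, leaving fewer than $g$ over. Vertices in groups are called \emph{free}. The first $\lceil n/(g\lg^2n)\rceil$ groups, in preorder of the pieces, are set aside. Their vertices are called \emph{spare} and are numbered $1,\dots,\sigma$, where $\sigma=\Theta(n/\lg^2n)$.

The top and spare vertices fill the last part of the array, in an order to be chosen later. We call this part the \emph{top zone}, and number its cells from the right end.

\subsection{Ordering the Remaining Vertices}

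\begin{lemma}\label{lem:layout}
In the comparison model, the vertices outside the top zone can be ordered in $O(n)$ time so that the following hold.
\begin{enumerate}
\item[(a)] They represent any prescribed string of $n$ bits, the \emph{slow memory}. Any one bit can be read in $O(1)$ time.
\item[(b)] Every piece $P$ of level 1 has a \emph{header} of $O(\lg n)$ bits. Given the header of the piece containing $q$, the query can be finished in $O((\lg\lg n)^2)$ time, plus $O(\lg\lg n)$ requests for the $i$th boundary vertex of $P$ and $O(1)$ requests for the $i$th spare vertex. Only $O(\lg\lg n)$ tests involve $q$.
\end{enumerate}
The headers do not depend on the prescribed string or on the order of the top zone.
\end{lemma}
\begin{proof}
Each piece $P$ has a list $L(P)$ that begins with its boundary vertices. If $P$ has children, the list continues with the other boundary vertices of its children. At level $k$ it continues with the other non-free vertices of $P$. We say that $P$ \emph{owns} the vertices in this second part. Every vertex is a top vertex, is free, or is owned by exactly one piece.

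The \emph{record} of a piece $P$ of level $j$ holds the lengths of the two parts of $L(P)$ and the following data.
\begin{itemize}
\item If $j>1$, it holds the index of each boundary vertex of $P$ in the list of the parent.
\item If $j<k$, it holds the structure of Lemma~\ref{lem:ray} for the boundary edges of the children. Vertices are named by their indexes in $L(P)$. Each edge is labelled with the child directly below it, if there is one.
\item If $j=k$, it holds the number of groups of $P$, and the rank of the edge set of $P$ among the crossing-free graphs on the vertices of $P$. The graphs are enumerated in a fixed order, with the vertices sorted by $x$-coordinate.
\end{itemize}
We form three sequences, each in preorder of the pieces: the records, the owned vertices, and the groups. A piece of level $j$ and its descendants occupy an interval of length $r_j^{O(1)}$ in each sequence. Its record also stores, for each child, the three starting positions of the child relative to its own. A header consists of three absolute starting positions.

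By Lemma~\ref{lem:count}, the ranks and lengths at level $k$ take $O(n)$ bits in total. Everything else takes $O(\lg r_j)$ bits per piece or boundary edge of level $j+1$, for $j<k$. By Lemma~\ref{lem:sep} and (\ref{eq:sums}), the records thus take at most $Cn$ bits, where $C$ does not depend on $g$ or $\rho$.

Choose $g$ so that $\lfloor\log_2 g!\rfloor\ge 2(C+1)g$. Only $O(gn/\sqrt\rho)$ vertices are not free, so we can choose $\rho$ such that at least $n/2$ vertices are free and not spare. Place their groups at the start of the array, followed by the owned vertices. The order within a group, compared with its sorted order, encodes $\lfloor\log_2g!\rfloor$ bits that can be decoded in $O(1)$ time. This provides $(C+1)n$ bits, in which we write the prescribed string and then the records. No record depends on the order within a group, so there is no circularity.

A query descends from level 1 to level $k$. In each piece, the label of the first edge above $q$ gives the child containing $q$. We keep the relative offsets and field widths of the current path on a stack of $O(\lg\lg n)$ bits. To fetch a vertex of $L(P)$, we follow its indexes upward until we reach its owner, or reach level 1 and make a request. By (\ref{eq:sums}) this reads $O(\lg\lg n)$ bits, and the descent has $O(\lg\lg n)$ steps.

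At level $k$ we fetch all the at most $3\rho$ vertices of the piece, requesting those that are spare. We sort them, recover the edge set from its rank by enumeration, and find the face containing $q$. This takes constant time apart from the fetches.

For the construction, the child containing a given face is found by binary search among intervals. A piece of level $j<k$ is therefore processed in $O(\lg r_j)$ time per boundary edge of its children. A piece of level $k$ is processed in constant time. The total is $O(n)$ by (\ref{eq:sums}).\qed
\end{proof}

\subsection{Encoding Words with Spare Vertices}

In this subsection we work in the word RAM.

\begin{lemma}\label{lem:block}
Consider a block of $m\ge\lg^2n$ distinct keys, and let $p=2^{\lfloor\log_2m\rfloor-4}$. There is a function $h$ from keys to $\mathbb Z_p$, described by a \emph{seed} of $12\lg m$ bits and evaluated in $O(1)$ time, with the following property. For any $v_1,\dots,v_s\in\mathbb Z_p$ with $s\le m/16$, the keys can be ordered as $x_1,\dots,x_m$ so that
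\[
h(x_{2i-1})+h(x_{2i})=v_i\qquad(1\le i\le s).
\]
The seed and the order can be found in $O(m)$ expected time.
\end{lemma}
\begin{proof}
The product of the differences of the keys has $O(m^2\lg n)$ prime factors. Hence, as in~\cite{fks}, a random prime $\pi<m^4$ keeps the keys distinct modulo $\pi$ with probability $1-o(1)$. Fix such a prime and let
\[
h(x)=((\alpha x+\beta)\bmod\pi)\bmod p,
\]
with random $0<\alpha<\pi$ and $0\le\beta<\pi$. Two keys collide with probability at most $1/p$~\cite{cw}.

Let $m_z$ be the number of keys with hash value $z$. The quantity $\sum_z m_z^2-m^2/p$ is nonnegative, and its expectation is at most $m\le m^2/(16p)$. With probability at least $1/2$ we therefore have $\sum_z m_z^2\le 9m^2/(8p)$. Fix such an $h$.

We choose the pairs one at a time. At any moment at most $m/8$ keys have been used. Let $R$ be the set of hash values taken by at least two unused keys. At most $p\le m/16$ unused keys have values outside $R$, so $\sum_{z\in R}m_z\ge13m/16$. The Cauchy--Schwarz inequality gives
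\[
|R|\ \ge\ (13/16)^2\cdot(8/9)\,p\ >\ 0.58\,p .
\]
Thus $R$ and $v_i-R$ share more than $0.16p$ elements. We find a common element $z$ by $O(1)$ expected random trials, and take two distinct unused keys with hash values $z$ and $v_i-z$.\qed
\end{proof}

Writing in a block scatters its keys, and a query may need one of them as a vertex. The positions of the keys take more bits than the block stores. We put these positions in a second memory, which is longer by a constant factor but has shorter cells, and repeat.

\begin{lemma}\label{lem:fast}
The spare vertices and the slow memory can represent any $W=\lfloor n/\lg^{13}n\rfloor$ cells of $\lg n$ bits, the \emph{fast memory}. After a start-up phase of $O((\lg\lg n)^2)$ time, each cell can be read in $O(1)$ time. The $i$th spare vertex can be fetched in $O((\lg\lg n)^2)$ time. The construction takes $O(n)$ expected time.
\end{lemma}
\begin{proof}
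Let $b_i=\lceil(\lg n)/2^i\rceil$, and let $\ell\le\lg\lg n$ be the first index with $b_\ell<2\lg\lg n$. We define memories $M_0,\dots,M_\ell$, where $M_i$ has $W_i$ cells. The fast memory is $M_0$.

For $i<\ell$, memory $M_i$ is written in a \emph{pool} of spare vertices by Lemma~\ref{lem:block}, using 32 pairs per cell. A block of $m$ keys then holds $m/512$ cells. Pool 0 is a single block of $512W$ keys, and its pairs carry at least $(\lg n)/2$ bits each. For $i\ge1$, pool $i$ consists of the fewest blocks of $2^{b_i}$ keys that hold $W_i$ cells.

Memory $M_{i+1}$ has one cell for each key of pool $i$. The cell contains the position of the key within its permuted block, and the seed of that block. This is at most $13b_i\le32(b_{i+1}-4)$ bits, so it fits in 32 pairs of pool $i+1$. The last memory $M_\ell$ has cells of $O(\lg\lg n)$ bits and is stored in the slow memory. We construct $M_0,M_1,\dots$ in this order, so each is known before it has to be written.

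For $1\le i<\ell$ we have $2^{b_i}\le W\le W_i$. Hence $W_{i+1}\le2^{10}W_i$ for all $i<\ell$, and the pools contain $O(2^{10\ell}W)=O(n/\lg^3n)$ keys in total. There are enough spare vertices, and $M_\ell$ has $o(n)$ bits. Spare vertex $i$ is first put in cell $i$ of the top zone. The pools are consecutive initial intervals of the zone, and keys move only within their blocks. All sizes and offsets depend only on $n$.

Given the seed of its block, a cell of $M_i$ is read in $O(1)$ time. That seed is found in the cell of $M_{i+1}$ belonging to the lowest-numbered key of the block. So reading a cell involves a chain of at most $\ell+1$ cells, one in each memory, and each address in the chain follows from the previous one by arithmetic. We evaluate the chain backward from $M_\ell$. Recomputing each address from the start keeps the working space constant, and the time is $O((\lg\lg n)^2)$.

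The start-up phase reads the single seed of pool 0 in this way. A spare vertex of pool $i$ is fetched by reading its cell of $M_{i+1}$. Spare vertices outside the pools have not moved.\qed
\end{proof}

\subsection{Answering Point Location Queries}

\begin{theorem}\label{thm:main}
In the word RAM, the vertices of any planar triangulation with $n\ge n_0$ vertices can be permuted, in $O(n)$ expected time, so that point location takes $O(\lg n)$ worst-case time with $O(1)$ words of working space and no other storage.

More generally, suppose that a static structure for triangulations with $N$ vertices occupies $O(N)$ words and has nondecreasing query time $t(N)$. Then there is a permutation with query time $O(t(n)+(\lg\lg n)^2)$, using $O(1)$ words more working space than that structure.
\end{theorem}
\begin{proof}
Put the top vertices after the spare vertices in the top zone. Build the given structure for $G^*$ and label each face of $G^*$ with its piece. Store this in the fast memory, together with the header of each piece of level 1 and the array positions of its boundary vertices. These data take $O(\nu\lg n)$ bits, which fit in $W$ cells. They do not depend on the order of the spare or free vertices. So we can apply Lemma~\ref{lem:fast} and then Lemma~\ref{lem:layout}.

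A query performs the start-up phase, locates $q$ in $G^*$ in $O(t(n))$ time, and finishes by Lemma~\ref{lem:layout}(b). A request for a boundary vertex takes $O(1)$ time. Each of the $O(1)$ requests for a spare vertex takes $O((\lg\lg n)^2)$ time.

For the first statement, use Kirkpatrick's structure~\cite{ki}. Constructing $G^*$ and this structure takes $O(\nu\lg n)=o(n)$ time.\qed
\end{proof}

For integer coordinates bounded by $U$, the linear-space structure of~\cite{cp} has query time $O(\sqrt{\lg U/\lg\lg U})$. In our model $U=n^{O(1)}$, which gives the first variant.

\begin{corollary}
For integer coordinates in the word RAM, a permutation of the vertices supports point location in $O(\sqrt{\lg n/\lg\lg n})$ time.
\end{corollary}

For the second variant, suppose that the distribution of $q$ is known. Let $H=\sum_f p_f\log_2(1/p_f)$, where $p_f$ is the probability of face $f$.

\begin{corollary}
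In the word RAM, a permutation of the vertices supports point location with $H+O(\sqrt H+1)$ expected point-line comparisons involving $q$, in $O(H+(\lg\lg n)^2)$ expected time.
\end{corollary}
\begin{proof}
Call a face \emph{heavy} if $p_f\ge1/\nu$. Make each heavy face a singleton piece at every level. There are at most $\nu=n/\sqrt{r_1}$ heavy faces, so the bounds of Lemma~\ref{lem:sep} still hold. Each heavy face is now a face of $G^*$, and a query that lands in one stops there.

Let $\mu$ be the total probability of the other faces of $G$. They contribute at least $\mu\log_2\nu$ to $H$. The $O(\nu)$ non-heavy faces of $G^*$ contribute at most $\mu\log_2(O(\nu)/\mu)\le\mu\log_2\nu+O(1)$ to the entropy $H^*$ of $G^*$. Hence $H^*\le H+O(1)$.

Use for $G^*$ the structure of Arya et al.~\cite{ammw}, which has linear size and makes $H^*+O(\sqrt{H^*}+1)$ expected comparisons. The rest of the query adds $O(\mu\lg\lg n)$ expected comparisons. This is $O(\sqrt H)$, because $H\ge\mu\log_2\nu$ and $\mu\le1$.\qed
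\end{proof}

\section{Point Location with Comparisons Only}

In the comparison model there is no fast memory. Write $\lambda=\lg n$. Our goal is to locate $q$ in $G^*$ while reading $O(\lambda\lg\lambda)$ bits of slow memory. Most tests will use vertices that are stored where the search already is. Only $O(\lg\lambda)$ tests will follow full pointers.

\subsection{Reducing to a Graph of Bounded Degree}

By repeatedly deleting a vertex of minimum degree, rank the vertices of $G^*$ so that each has at most five higher neighbours. The \emph{apex} of an internal face is its highest vertex, and its \emph{base} is the opposite edge. Let $E$ consist of all bases and the three outer edges.

\begin{lemma}\label{lem:apex}
Every vertex is incident to at most 12 edges of $E$. If $e$ is the first edge of $E$ above $q$, then the face of $G^*$ containing $q$ has the same apex as the face directly below $e$.
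\end{lemma}
\begin{proof}
If $v$ lies on the base of a face, then that face contains an edge from $v$ to a higher neighbour. There are at most ten such faces, and at most two outer edges at $v$.

On the way from $q$ to $e$, the vertical ray crosses only edges outside $E$. Such an edge is the base of neither of its faces, so its higher endpoint is the apex of both.\qed
\end{proof}

\subsection{Choosing Guides}

Let $\gamma=\lambda^4$. To \emph{cut} a list means to divide it into consecutive \emph{runs} of $\gamma$ members, leaving fewer than $\gamma$ over at the end. Any $2\gamma$ consecutive members contain a run. We cut three kinds of lists.
\begin{enumerate}
\item The list of all top vertices, sorted by $x$-coordinate. The vertical lines through the first members of its runs define \emph{slabs}, each containing fewer than $2\gamma$ vertices.
\item The lists of a balanced segment tree over the slabs. A node $I$ represents the union of the slabs below it. Its list contains, from bottom to top, the edges of $E$ that span $I$ but not its parent. Each edge is in $O(\lambda)$ lists.
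\item For each vertex $u$ of $G^*$, the list of its lower neighbours in angular order around $u$.
\end{enumerate}

\begin{lemma}\label{lem:guides}
One can choose a member of every run, called its \emph{guide}, so that no vertex is used by two guides.
\end{lemma}
\begin{proof}
A vertex occurs in at most one run of the first kind and five of the third. By Lemma~\ref{lem:apex}, it is an endpoint in $O(\lambda)$ runs of the second kind. Let each vertex independently pick, uniformly at random, one of the runs in which it occurs. A member of a run is usable if its one or two vertices all picked that run. This has probability $\Omega(1/\lambda^2)$.

Every run has at least $\gamma/23$ vertex-disjoint members, since an edge of $E$ meets at most 22 others. A run therefore has no usable member with probability $e^{-\Omega(\lambda^2)}$. There are $O(\nu\lambda)$ runs, so with probability $1-o(1)$ all of them have one.\qed
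\end{proof}

\subsection{The Search Tree}\label{sec:tree}

If an edge is the guide of a run of node $I$, we call its part within $I$ a \emph{strand} of $I$. A \emph{cell} at $I$ is the open region of $I$ between two guide edges that span $I$. Either bounding edge may be absent. Edges do not cross, so a strand of $I$ or of a descendant of $I$ that meets the cell runs inside it.

We build a binary tree of cells, starting with the whole root of the segment tree. Consider a cell at $I$, and let $\omega$ be the number of strands of $I$ and its descendants in the cell.
\begin{itemize}
\item Suppose the cell contains strands of $I$. Let $s^-$ be the highest of them with at most $\omega/2$ of the $\omega$ strands below it. Let $s^+$ be the next strand of $I$ in the cell, or the lowest one if $s^-$ does not exist. Split along $s^-$, and then split the upper part along $s^+$. A missing strand is skipped.
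\item Otherwise, if the cell contains a top vertex and $I$ has children, split it vertically between the children.
\item Otherwise the cell is a leaf.
\end{itemize}

\begin{lemma}\label{lem:tree}
The tree has depth $O(\lambda)$ and $O(\nu\lambda)$ nodes. Each guide is used in at most one split, and each leaf meets $O(\lambda^5)$ edges of $E$.
\end{lemma}
\begin{proof}
In the first case, the parts below $s^-$ and above $s^+$ have at most $\omega/2$ strands each, and the middle part has no strand of $I$. Thus, within three splits, either $\omega$ is halved, or we descend in the segment tree, or we stop. Since $\omega$ never increases, the depth is $O(\lambda)$.

A strand of $I$ lies in only one of any family of disjoint cells at $I$, so it is used at most once. Each top vertex lies in at most one vertically split cell per level of the segment tree. This bounds the number of nodes.

Consider a leaf at $I$. An edge that meets it and spans $I$ is in the list of $I$ or of an ancestor. In each such list, the edges meeting the leaf are consecutive. They include no guide of that list, since its strand would have split the cell. So there are fewer than $2\gamma$ of them per list. An edge that meets the leaf but does not span $I$ has an endpoint inside the leaf. In that case $I$ is a single slab, so there are at most $24\gamma$ such edges.\qed
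\end{proof}

\begin{lemma}\label{lem:address}
The nodes of the tree can be given distinct addresses in a range of size $O(\nu\lambda)$, so that the addresses of the children of a node follow in $O(1)$ time from its own address and $O(\lg\lambda)$ bits.
\end{lemma}
\begin{proof}
Let $\lceil z\rceil_*$ denote $z$ rounded up to $\lg\lambda+1$ significant bits. It is at most $(1+1/\lambda)z$ and is described by $O(\lg\lambda)$ bits. Put $S(v)=1$ for a leaf, and $S(v)=1+\lceil S(v_1)\rceil_*+S(v_2)$ for a node with children $v_1,v_2$. If $v$ has address $a$, give its children the addresses $a+1$ and $a+1+\lceil S(v_1)\rceil_*$. The size $S$ of the root exceeds the number of nodes by a factor of at most $(1+1/\lambda)^{O(\lambda)}=O(1)$.\qed
\end{proof}

\subsection{Supporting Point Location Queries}

\begin{theorem}\label{thm:comp}
In the comparison model, the vertices of any planar triangulation with $n\ge n_0$ vertices can be permuted, in $O(n)$ expected time, so that point location takes $O(\lg n\lg\lg n)$ worst-case time with $O(1)$ working space and no other storage.
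\end{theorem}
\begin{proof}
The top zone begins with three arrays.
\begin{itemize}
\item The first holds the guides of the first kind, in sorted order.
\item The second has two cells for each address of Lemma~\ref{lem:address}. A node that splits along a strand keeps the endpoints of its guide there.
\item The third holds the guides of the third kind. Those of each vertex $u$ are consecutive and in angular order.
\end{itemize}
By Lemmas~\ref{lem:guides} and~\ref{lem:tree}, no vertex is needed in two places. The arrays have $O(\nu\lambda)\le\sigma$ cells. The remaining top and spare vertices fill their unused cells and the rest of the zone arbitrarily.

The slow memory stores the starting positions of these arrays and of the following tables.
\begin{itemize}
\item The array position of every top vertex, in $x$-order, and of every spare vertex. Any of them can thus be fetched in $O(\lambda)$ time.
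\item For each node of the tree, its type and the $O(\lg\lambda)$ bits of Lemma~\ref{lem:address}.
\item For each leaf, a pointer to the structure of Lemma~\ref{lem:ray} for the edges of $E$ that meet the leaf and for its upper bounding edge. Each edge is labelled with the apex of the face below it.
\item For each top vertex, the angular list of all its neighbours in $G^*$, with the piece of each incident face. We also store the location of its guides and their ranks in this list.
\item For each piece of level 1, its header and the names of its boundary vertices.
\end{itemize}
These take $O(\sigma\lambda+\nu\lambda\cdot\lambda^5\cdot\lambda)=o(n)$ bits. They can be computed in $o(n)$ expected time once the partition is known.

A query has five stages.
\begin{enumerate}
\item Binary search among the guides of the first kind leaves two possible slabs. Fetching the vertex on their common boundary decides between them. This takes $O(\lambda)$ time.
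\item We descend the tree. A vertical split is decided by the slab number. A split along a strand is decided by one orientation test with the two vertices at the current address. Each of the $O(\lambda)$ steps reads $O(\lg\lambda)$ bits.
\item At the leaf we find the first edge of $E$ above $q$, in $O(\lg\lambda)$ steps of $O(\lambda)$ time each. By Lemma~\ref{lem:apex}, its label is a vertex $u$ of the face of $G^*$ containing $q$.
\item We fetch $u$ and search for the direction of $q$ among the guides of $u$, in $O(\lambda)$ time. This leaves an interval of fewer than $2\gamma$ lower neighbours and at most five higher ones. Binary search in this interval takes $O(\lg\lambda)$ steps of $O(\lambda)$ time, and gives the face of $G^*$ and its piece.
\item We finish by Lemma~\ref{lem:layout}(b), serving each of its $O(\lg\lambda)$ requests in $O(\lambda)$ time.
\end{enumerate}
The total time is $O(\lambda\lg\lambda)$.\qed
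\end{proof}

\section{Application: A Smaller Index for Real Coordinates}

Applying Theorem~\ref{thm:comp} to pieces of a suitable size improves the index of~\cite{bchmm} without any assumption on the coordinates.

\begin{theorem}\label{thm:index}
In the comparison model, a permutation of the vertices and an index of $n^{1-\Omega(1/\lg\lg n)}$ bits support point location in a planar triangulation in $O(\lg n)$ worst-case time. Both can be constructed in $O(n)$ expected time.
\end{theorem}
\begin{proof}
Take the $r$-partition with $r=2^{\lceil\lg n/\lg\lg n\rceil}$, and put its boundary vertices at the start of the array. The index contains the structure of Lemma~\ref{lem:ray} for the boundary edges. It has $O(n/\sqrt r)$ words and finds the piece $P$ containing $q$ in $O(\lg n)$ time.

Extend $P$ to a triangulation by adding the outer triangle of $G$ and triangulating the region outside $P$. Let it have $K=O(r)$ vertices. Let $b$ of them be boundary vertices of $P$ or outer vertices, and call the others private. If $K<n_0$, store this triangulation in the index using $O(1)$ words. Otherwise Theorem~\ref{thm:comp} assigns its vertices to a virtual array of length $K$, with query time $O(\lg r\lg\lg r)=O(\lg n)$.

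Give $P$ a block of $K-b$ cells of the real array. A private vertex whose virtual position is at most $K-b$ keeps that position in the block. The other private vertices fill the gaps. At most $2b$ virtual positions are then exceptional, in that their vertex is stored somewhere else.

Divide the virtual positions into intervals of length $\lceil r^{1/4}\rceil$. The index has one word per interval. If the interval contains an exception, this word points to a table of the real addresses of all its positions. Each virtual access now takes $O(1)$ time, at a cost of $O(1+K/r^{1/4}+br^{1/4})$ words. Summing over the pieces gives $O(n/r^{1/4})$ words, which is $n^{1-\Omega(1/\lg\lg n)}$ bits. Processing a piece takes $O(K+br^{1/4})$ expected time, for a total of $O(n)$.\qed
\end{proof}

\section{Conclusion}

In the word RAM, point location in a planar triangulation needs no storage beyond the vertex coordinates. The order of the vertices can simulate any linear-space structure, with a constant-factor slowdown and an additive $O((\lg\lg n)^2)$ term.

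For real coordinates and geometric tests alone, a gap remains between the $O(\lg n\lg\lg n)$ time of Theorem~\ref{thm:comp} and the $\Omega(\lg n)$ decision tree bound. Each test reveals only $O(1)$ bits in that model. An $O(\lg n)$-time implicit structure would therefore have to obtain all the addresses used by a query from $O(\lg n)$ bits in total. We do not know whether this is possible for every triangulation.

\end{document}
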